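# A short proof of existence for the critical fractional problem in contractible domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mosconi, Shioji and Squassina proved that the critical Dirichlet problem for $(-\Delta)^s$ has a positive solution in certain domains containing a spherical shell pierced by a thin tunnel. We give a short proof of their theorem. The solution comes from a single orbit of nonlinear inverse iteration, and concentration at the boundary is handled by comparing a half-space solution with its translates. The proof needs no deformation lemma, global compactness theorem, boundary regularity theory or estimates on truncated bubbles.

## 1. Introduction

Let $0<s<1$, $N\ge2$ and $q=2N/(N-2s)$. We consider
$$
(-\Delta)^su=u^{q-1}\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega. \tag{P}
$$
Write $x=(x',x_N)$ and $L=\{(0,x_N):x_N\ge0\}$.

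**Theorem.** *Let $N\ge3$ and $0<s<1$, or $N=2$ and $0<s\le1/2$. Let $0<R_0<R_1<R_2<R_3$. There is $\delta>0$, depending only on $N,s,R_0,\dots,R_3$, such that (P) has a weak solution in every open set $\Omega\subset B_{R_3}\setminus B_{R_0}$ of class $C^1$ satisfying*
$$
\overline\Omega\cap L=\emptyset,\qquad \Omega\supset\{R_1\le|x|\le R_2\}\setminus\{|x'|<\delta,\ x_N\ge0\}.
$$

### Previous results

For $s=1$, Coron [7] and Bahri–Coron [2] found solutions in domains with nontrivial topology. Dancer [8], Ding [10] and Passaseo [24] found solutions in contractible domains. Secchi, Shioji and Squassina [26] proved the fractional version of Coron's theorem. A Bahri–Coron theorem for a different operator, the spectral fractional Laplacian, is in [1].

The theorem above, for smooth domains, is due to Mosconi, Shioji and Squassina [21, Theorem 1.1]. Theirs is the only earlier proof I know.

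### What is new

The contribution is the proof. It keeps the topological obstruction of [21], which goes back to Coron: the barycenters of a sphere of almost extremal functions surround the origin. The analysis is replaced as follows.

| Task | In [21] | Here |
|---|---|---|
| Palais–Smale sequences | Nehari manifold, minimax, deformation lemma, Ekeland's principle, energy bound for sign-changing solutions | One explicit map that preserves positivity (Lemma 1) |
| No solution in a half-space | Moser iteration, interior and boundary regularity, then the moving-spheres theorem of [14] | A barrier, and testing the equation with a translate (Lemmas 2 and 3) |
| Compactness | Global compactness theorem [23] | One rescaling, proved directly (Lemma 4, Proposition 5) |
| Test functions | Estimates for truncated bubbles, with a separate Bessel capacity argument for $N=2$, $s=1/2$ | One fixed bump and Mazur's lemma, with no cases (Lemma 7) |

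The only deep result quoted is the classical description of extremals and positive solutions on $\mathbb R^N$, which [21] also uses.

Several tools are borrowed. Monotonicity of inverse iteration is known from nonlinear eigenvalue problems [12, 17]; here the iteration serves as a topological deformation. Lemma 2 is the usual barrier proof of the fractional Hopf lemma. The proof of Lemma 3 is a finite-difference substitute for the Pohozaev-type arguments of [13, 25]. Lemma 4 is a case of [22, Theorem 1.1]. We prove it by Hedberg's pointwise optimization [16], as in Brezis's elementary proof of the fractional Sobolev inequality.

## 2. Notation and quoted facts

Let $k(x)=C_{N,s}|x|^{-N-2s}$ be the kernel of $(-\Delta)^s$, and put
$$
\langle u,v\rangle=\frac12\iint(u(x)-u(y))(v(x)-v(y))\,k(x-y)\,dx\,dy,\qquad \|u\|^2=\langle u,u\rangle=\int|\xi|^{2s}|\hat u|^2 .
$$
The Hilbert space $\dot H^s=\{u\in L^q(\mathbb R^N):\|u\|<\infty\}$ embeds continuously in $L^q$ and compactly in $L^2_{\rm loc}$, and $C_c^\infty$ is dense in it; see [3, 9]. For open $D$, let $X_D$ be the subspace of functions vanishing a.e. outside $D$. If $D$ is a half-space, $C_c^\infty(D)$ is dense in $X_D$ (translate inward, cut off and mollify).

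Expanding $w=w^+-w^-$ gives
$$
\langle w,w^+\rangle=\|w^+\|^2+\iint w^+(x)\,w^-(y)\,k(x-y)\,dx\,dy. \tag{1}
$$

A *solution in $D$* is a nonzero $v\in X_D$ with $v\ge0$ and $\langle v,\varphi\rangle=\int v^{q-1}\varphi$ for all $\varphi\in X_D$. Set
$$
F(u)=\int|u|^q,\qquad \Lambda=\sup_{\|u\|=1}F(u),\qquad M_D=\{u\in X_D:u\ge0,\ \|u\|=1\}.
$$
The Sobolev inequality reads $F(u)\le\Lambda\|u\|^q$. Both sides are invariant under the rescalings $u\mapsto u^{a,r}=r^{N/q}u(a+r\,\cdot)$. By convexity,
$$
F(w)-F(u)\ge q\int u^{q-1}(w-u)\qquad\text{for }u,w\ge0. \tag{2}
$$

We quote three classical facts. A *bubble* is a positive multiple of $(\lambda^2+|x-a|^2)^{-(N-2s)/2}$, where $\lambda>0$ and $a\in\mathbb R^N$.

**(A)** A nonzero $u\ge0$ satisfies $F(u)=\Lambda\|u\|^q$ if and only if it is a bubble (Lieb [19]; see also [6]). Every solution in $\mathbb R^N$ is a bubble (Chen–Li–Ou [5]; see also Li [18]).

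**(B)** There is $\kappa=\kappa(N,s)>0$ such that, for every ball $B=B_r(a)$, the function $\psi_B=\kappa(r^2-|x-a|^2)_+^s$ solves $(-\Delta)^s\psi_B=1$ in $B$. That is, $\psi_B\in X_B$ and $\langle\psi_B,\varphi\rangle=\int\varphi$ for all $\varphi\in X_B$ (Getoor [15]; see also [11]).

**(C)** If $v_n$ is bounded in $L^q$ and $v_n\to v$ a.e., then $F(v_n)-F(v_n-v)\to F(v)$ (Brezis–Lieb [4]).

## 3. Inverse iteration

Let $D$ be open. For $u\in M_D$, define $Gu\in X_D$ by
$$
\langle Gu,\varphi\rangle=\int u^{q-1}\varphi\qquad\text{for all }\varphi\in X_D .
$$
The map $G$ is continuous, because $u\mapsto u^{q-1}$ is continuous from $L^q$ to $L^{q/(q-1)}$. Taking $w=-Gu$ in (1) gives $\|w^+\|^2\le-\int u^{q-1}w^+\le0$, so $Gu\ge0$. Also $\|Gu\|\ge\langle Gu,u\rangle=F(u)>0$. Hence
$$
Tu=T_Du=\frac{Gu}{\|Gu\|}
$$
defines a continuous map $M_D\to M_D$.

**Lemma 1.**

(i) *$T$ is homotopic to the identity through maps $H_t:M_D\to M_D$ with $F(H_tu)\ge F(u)$. In particular, $F(Tu)\ge F(u)$.*

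(ii) *If $u_n\in M_D$, $F(u_n)\to c$ and $F(Tu_n)\to c$, then $\|Gu_n-cu_n\|\to0$.*

*Proof.* (i) For $0\le t\le1$ let $p=(1-t)u+tTu$. Then $\|p\|\le1$ and
$$
\langle Gu,p\rangle=(1-t)F(u)+t\|Gu\|\ge F(u)>0 .
$$
So $H_tu=p/\|p\|$ is well defined and $\langle Gu,H_tu-u\rangle\ge0$. Now apply (2).

(ii) By (2), $F(Tu_n)-F(u_n)\ge q\,(\|Gu_n\|-F(u_n))\ge0$. Thus $\|Gu_n\|\to c$, and
$$
\|Gu_n-cu_n\|^2=\|Gu_n\|^2-2cF(u_n)+c^2\to0. \qquad\square
$$

## 4. Positivity, and nonexistence in a half-space

**Lemma 2.** *Let $v$ be a solution in $D$. For every small $r>0$ there is a continuous function $m>0$ on $\mathbb R^N$ such that $v\ge m(a)\psi_B$ a.e. whenever $B=B_r(a)\subset D$. In particular, $v>0$ in $D$.*

*Proof.* Take $r$ with $|B_r|<|\{v>0\}|$. Then
$$
m(a)=\int_{|y|>r}v(a+y)\,k(2y)\,dy
$$
is positive, and it is continuous because $v\in L^q$.

Put $w=m(a)\psi_B-v$. Then $w^+\in X_B$, and $w^-=v$ outside $B$. For $x\in B$ and $y\notin B$ we have $|x-y|\le2|y-a|$. So (1), (B) and the equation give
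$$
\|w^+\|^2+m(a)\int w^+\ \le\ \langle w,w^+\rangle\ =\ m(a)\int w^+-\int v^{q-1}w^+ .
$$
Hence $w^+=0$. $\square$

**Lemma 3.** *There is no solution in a half-space.*

*Proof.* Suppose $v$ is a solution in $D=\{x_N>0\}$. For $t>0$ put $v_t=v(\cdot-te_N)$ and $w_t=v-v_t$. Both belong to $X_D$.

*Lower bound.* Apply Lemma 2 to the balls $B_r((a',r))$, with $a'$ in a countable dense subset of $\{|a'|\le1\}$. This gives $v(x)\ge c_1x_N^s$ for a.e. $x$ with $|x'|<1$ and $0<x_N<r$, where $c_1>0$. The function $w_t$ equals $v$ on $\{0<x_N<t\}$ and vanishes on $\{x_N<0\}$. By scaling, $\int_{y_N<0}k(x-y)\,dy$ is a positive constant times $x_N^{-2s}$. Therefore, for $t<r$,
$$
\|w_t\|^2\ge\int_{|x'|<1,\ 0<x_N<t}v(x)^2\int_{y_N<0}k(x-y)\,dy\,dx\ \ge\ c_2t,\qquad c_2>0. \tag{3}
$$

*Upper bound.* Since $\|v_t\|=\|v\|$, we have $\frac12\|w_t\|^2=\langle v,w_t\rangle=\int v^{q-1}w_t$. Since $F(v_t)=F(v)$, (2) gives $\int v_t^{q-1}w_t\le0$. Hence, by the mean value theorem,
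$$
\tfrac12\|w_t\|^2\le\int(v^{q-1}-v_t^{q-1})\,w_t\le(q-1)\int(v^{q-2}+v_t^{q-2})\,w_t^2. \tag{4}
$$

*Contradiction.* Put $h_t=w_t/\|w_t\|$ and let $t\to0$. For $\varphi\in C_c^\infty(\mathbb R^N)$,
$$
\int w_t\varphi=\int v\,\big(\varphi-\varphi(\cdot+te_N)\big)=O(t).
$$
By (3), $h_t\to0$ in distributions. As $\|h_t\|=1$, the compact embedding gives $h_t\to0$ in $L^2_{\rm loc}$. Since $h_t^2$ is bounded in $L^{q/2}$, it tends to $0$ weakly in that space. On the other hand, $v^{q-2}+v_t^{q-2}$ converges strongly in the dual space $L^{q/(q-2)}$. Dividing (4) by $\|w_t\|^2$ and passing to the limit gives $\frac12\le0$. $\square$

## 5. Compactness

**Lemma 4.** *For $u\in M_{\mathbb R^N}$ let $\mu=\sup_{a,r}\int_{B_1}u^{a,r}$. Then $F(u)\le C\mu^{q-2}$, where $C=C(N,s)$.*

*Proof.* By Hölder's inequality, $\mu<\infty$. Let $g(x)^2=\frac12\int(u(x)-u(y))^2k(x-y)\,dy$. Then $\int g^2=1$ and $0<g<\infty$ a.e. For every $r>0$, the Cauchy–Schwarz inequality gives
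$$
u(x)\le\frac1{|B_r|}\int_{B_r(x)}\big(|u(x)-u(y)|+u(y)\big)\,dy\le C\big(r^sg(x)+r^{s-N/2}\mu\big).
$$
Choose $r=(\mu/g(x))^{2/N}$. Since $1-2s/N=2/q$, this gives $u(x)^q\le C\mu^{q-2}g(x)^2$. Now integrate. $\square$

For a bounded open set $U$, the barycenter
$$
\beta(u)=\frac1{F(u)}\int x\,u^q\,dx
$$
is continuous on $M_U$. Put $\Lambda_0=2^{1-q/2}\Lambda<\Lambda$. The next proof is a one-bubble concentration argument in the spirit of [19, 20].

**Proposition 5.** *Let $U$ be a bounded open set of class $C^1$. Suppose that $u_n\in M_U$, and that $F(u_n)$ and $F(T_Uu_n)$ both tend to $c>\Lambda_0$.*

(a) *If $c<\Lambda$, there is a solution in $U$.*

(b) *If $c=\Lambda$, a subsequence of $\beta(u_n)$ converges to a point of $\overline U$.*

*Proof.* We pass to subsequences freely.

*Step 1: rescaling.* By Lemma 4 there are $a_n,r_n$ such that $v_n=u_n^{a_n,r_n}$ satisfies $\int_{B_1}v_n\ge c_0>0$. The function $v_n$ vanishes outside $U_n=(U-a_n)/r_n$. By Hölder's inequality, $|U_n\cap B_1|$ is bounded away from $0$. So $r_n$ is bounded and $B_{r_n}(a_n)$ meets $U$. We may assume that $a_n\to a$ and that one of three cases holds.

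1. *$r_n$ is bounded away from $0$.* Then so is $\int_Uu_n$. In this case we redefine $v_n=u_n$ and $U_n=U$, and put $D=U$.
2. *$r_n\to0$ and $\operatorname{dist}(a_n,\partial U)/r_n\to\infty$.* Then $a\in\overline U$. Put $D=\mathbb R^N$.
3. *$r_n\to0$ and $(b_n-a_n)/r_n\to b$ for some $b_n\in\partial U$.* Then $a\in\partial U$. Put $D=\{x:(x-b)\cdot\nu>0\}$, where $\nu$ is the inner normal at $a$.

In each case, every compact subset of $D$ eventually lies in $U_n$, and every compact subset of $\mathbb R^N\setminus\overline D$ eventually misses $U_n$. In case 3 this holds because $U$ is $C^1$. So we may assume that $v_n\to v$ weakly in $\dot H^s$ and a.e., where $v\in X_D$, $v\ge0$ and $v\ne0$.

By Lemma 1(ii) and scale invariance,
$$
\Big|c\langle v_n,\varphi\rangle-\int v_n^{q-1}\varphi\Big|\le o(1)\|\varphi\|\qquad\text{for }\varphi\in X_{U_n}.
$$
Moreover, $v_n^{q-1}\rightharpoonup v^{q-1}$ in $L^{q/(q-1)}$. Using the density of $C_c^\infty(D)$ in cases 2 and 3, we obtain
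$$
c\langle v,\varphi\rangle=\int v^{q-1}\varphi\qquad\text{for all }\varphi\in X_D. \tag{5}
$$
Thus $c^{-1/(q-2)}v$ is a solution in $D$. Lemma 3 excludes case 3.

*Step 2: strong convergence.* Let $\theta=\|v\|^2\in(0,1]$, so that $\|v_n-v\|^2\to1-\theta$. By (5), $F(v)=c\theta$. By (C), $F(v_n-v)\to c(1-\theta)$. The Sobolev inequality gives
$$
c\theta\le\Lambda\theta^{q/2},\qquad c(1-\theta)\le\Lambda(1-\theta)^{q/2}.
$$
If $\theta<1$, one of $\theta$ and $1-\theta$ lies in $(0,\frac12]$, which forces $c\le\Lambda_0$. Hence $\theta=1$, $v_n\to v$ strongly, and $F(v)=c$.

*Step 3: conclusion.* In case 1 we have a solution in $U$. Also $c<\Lambda$ by (A), because $v$ has bounded support and so is not a bubble.

In case 2, (A) shows that $v$ is a bubble and $c=\Lambda$. Since $v_n^q\to v^q$ in $L^1$ and $r_n\to0$, the measures $u_n^q\,dx$ on the compact set $\overline U$ converge weakly to $c$ times the Dirac mass at $a$. Hence $\beta(u_n)\to a$. $\square$

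**Corollary 6.** *Let $U$ be as above, and let $E$ be a closed set disjoint from $\overline U$. There is $\ell<\Lambda$ such that $\beta(u)\notin E$ for all $u\in M_U$ with $F(u)>\ell$.*

*Proof.* Otherwise there are $u_n\in M_U$ with $\beta(u_n)\in E$ and $F(u_n)\to\Lambda$. Since $F(u_n)\le F(T_Uu_n)\le\Lambda$, Proposition 5(b) gives a point of $E\cap\overline U$. $\square$

## 6. A sphere of test functions

The hypothesis on $N$ and $s$ says exactly that $2s\le N-1$. It is used only in the next lemma.

**Lemma 7.** *For every $\ell<\Lambda$ there are $\delta>0$ and a continuous map $\gamma:S^{N-1}\to M_W$, where $W=\{R_1<|x|<R_2,\ |x'|>\delta\}$, such that $F(\gamma(z))>\ell$ and $\beta(\gamma(z))\cdot z>0$ for all $z$.*

*Proof.* Let $R=(R_1+R_2)/2$ and $\rho=(R_2-R_1)/2$. By density and scaling, there is $\phi\in C_c^\infty(B_\rho)$ with $F(\phi)>\ell\|\phi\|^q$. The Lipschitz function $w=|\phi|$ satisfies the same inequality. Its translate $w_z=w(\cdot-Rz)$ is supported in $\{R_1<|x|<R_2,\ x\cdot z>0\}$.

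Fix $\chi\in C_c^\infty(\mathbb R^N)$ with $0\le\chi\le1$ and $\chi=1$ on $\{|x'|\le1,\ |x_N|\le R_2\}$. Put $\chi_j(x)=\chi(jx',x_N)$ for $j\ge1$. Then $\chi_j\to0$ in $L^2$, and
$$
\|\chi_j\|^2=j^{1-N}\int(j^2|\xi'|^2+\xi_N^2)^s|\hat\chi|^2\le j^{2s+1-N}\|\chi\|^2\le\|\chi\|^2 .
$$
So $\chi_j\rightharpoonup0$ in the Hilbert space $\dot H^s\cap L^2$. By Mazur's lemma, there are finite convex combinations $\eta$ of the $\chi_j$ with $\|\eta\|+\|\eta\|_{L^2}$ arbitrarily small. Each such $\eta$ takes values in $[0,1]$ and equals $1$ on $\{|x'|\le\delta,\ |x_N|\le R_2\}$ for some $\delta>0$.

If $f$ is bounded and Lipschitz, then $\int(f(x)-f(y))^2k(x-y)\,dx$ is bounded in $y$. Writing $(fg)(x)-(fg)(y)=f(x)(g(x)-g(y))+g(y)(f(x)-f(y))$, we get
$$
\|fg\|\le C_f\big(\|g\|+\|g\|_{L^2}\big), \tag{6}
$$
with a constant that does not change when $f$ is translated.

Thus we can make $\|\eta w_z\|$ as small as we wish, uniformly in $z$. For a suitable $\eta$, the map
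$$
\gamma(z)=\frac{(1-\eta)w_z}{\|(1-\eta)w_z\|}\in M_W
$$
is therefore well defined and satisfies $F(\gamma(z))>\ell$ for all $z$. It is continuous by (6) with $f=1-\eta$ and the continuity of translations. Finally, $\gamma(z)$ is supported in $\{x\cdot z>0\}$, so $\beta(\gamma(z))\cdot z>0$. $\square$

## 7. Proof of the theorem

**Choice of $\delta$.** Let $A=\{R_0<|x|<R_3\}$. Corollary 6 with $U=A$ and $E=\{0\}$ gives $\ell\in(\Lambda_0,\Lambda)$ such that
$$
\beta(u)\ne0\qquad\text{for all }u\in M_A\text{ with }F(u)>\ell. \tag{7}
$$
Take $\delta$ and $\gamma$ from Lemma 7 for this $\ell$. They depend only on $N$, $s$ and the $R_i$.

Let $\Omega$ be as in the theorem, and let $T=T_\Omega$. Since $W\subset\Omega\subset A$, the map $\gamma$ takes values in $M_\Omega\subset M_A$. Corollary 6 with $U=\Omega$ and $E=L$ gives $\ell'<\Lambda$, which may depend on $\Omega$, such that
$$
F(u)\le\ell'\qquad\text{for all }u\in M_\Omega\text{ with }\beta(u)\in L. \tag{8}
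$$

**Every iterate of the sphere has a barycenter on $L$.** By Lemma 1(i) and (7), the maps $\beta\circ T^n\circ\gamma$ and $\beta\circ\gamma$ are homotopic in $\mathbb R^N\setminus\{0\}$. Since $\beta(\gamma(z))\cdot z>0$, the second map is linearly homotopic there to the inclusion of $S^{N-1}$, which is not null-homotopic. The set $\mathbb R^N\setminus L$ omits $0$ and is star-shaped about $-e_N$. So the image of $\beta\circ T^n\circ\gamma$ must meet $L$, for every $n$.

**One orbit stays below $\ell'$.** By the previous step and (8), the compact sets
$$
Z_n=\{z\in S^{N-1}:F(T^n\gamma(z))\le\ell'\}
$$
are nonempty. They decrease with $n$ by Lemma 1(i), so they have a common point $z$.

Put $u_n=T^n\gamma(z)$. Then $F(u_n)$ increases to a limit $c$ with
$$
\Lambda_0<\ell<c\le\ell'<\Lambda,
$$
and $F(Tu_n)=F(u_{n+1})\to c$. Proposition 5(a) gives a solution in $\Omega$, and it is positive by Lemma 2. $\blacksquare$

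**Remark.** The solution is $u=c^{-1/(q-2)}v$ with $\|v\|=1$, so its energy is $\frac12\|u\|^2-\frac1qF(u)=\frac sNc^{-2/(q-2)}$. Since $\Lambda_0<c<\Lambda$, this lies strictly between $c_\infty=\frac sN\Lambda^{-2/(q-2)}$ and $2c_\infty$. We thus also recover the energy bounds of [21, Section 4].
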